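\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.8cm,right=2.8cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\EffX}{\overline{\mathrm{Eff}(X)}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Pos}{\mathscr{C}_X}
\newcommand{\Posb}{\overline{\mathscr{C}_X}}
\newcommand{\NR}{N^1(X)_{\mathbf{R}}}
\newcommand{\Int}{\mathrm{int}}

\title[The Kov\'acs--Denisi dichotomy]{A short proof of the Kov\'acs--Denisi dichotomy for irreducible holomorphic symplectic manifolds}
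\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective irreducible holomorphic symplectic manifold with $\rho(X)\geq 3$. Extending a theorem of Kov\'acs, Denisi proved that the pseudo-effective cone of $X$ is circular if $X$ has no prime exceptional divisor, and is the closure of the cone spanned by these divisors otherwise. We give a short proof, valid for every deformation type. We pass to the dual cone and obtain a contradiction from a single monodromy operator, built from a solution of Pell's equation. Neither hyperbolic geometry nor the local structure of the cones of divisors is needed.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold $X$ is called irreducible holomorphic symplectic (IHS) if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. In dimension $2$ these are the K3 surfaces. In any dimension, the Beauville--Bogomolov--Fujiki (BBF) form $q$ on $H^2(X,\Z)$ plays the part of the intersection form. For $X$ projective, it singles out two sources of pseudo-effective classes. One is the positive cone $\Pos$, the component of $\{x\in\NR \mid q(x)>0\}$ in which the ample classes lie. The other is the set $\Neg(X)$ of prime exceptional divisors, that is, of prime divisors $E$ with $q(E)<0$.

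Kov\'acs discovered that on a K3 surface of Picard number at least $3$, the second source makes the first redundant as soon as it is non-empty (\cite{Kov94}; see also \cite{Kov13} and \cite[Chapter 8]{Huy16}). Denisi extended this to all dimensions.

\begin{thm}[\cite{Den}, Theorem 1.2]\label{main}
Let $X$ be a projective IHS manifold with $\rho(X)\geq 3$.
\begin{enumerate}
\item If $\Neg(X)=\emptyset$, then $\EffX=\Posb$, and this cone is circular.
\item If $\Neg(X)\neq\emptyset$, then
\[
\EffX=\overline{\sum_{E\in\Neg(X)}\R^{\geq 0}[E]}.
\]
\end{enumerate}
\end{thm}

The substance is in item (2). The proof in \cite{Den} starts from two results of Markman: the Hodge monodromy has finite index in the isometry group of $N^1(X)$, and it sends prime exceptional divisors to effective classes, up to sign. It then uses the finite volume of arithmetic quotients of hyperbolic space and the density of orbits in the limit set. Together with the local polyhedrality theorems for the pseudo-effective and movable cones, this excludes circular parts in $\EffX$. A lemma of Kov\'acs on convex hulls of quadrics finishes the argument. A second proof in \cite{Den} follows Kov\'acs in using Pell's equation. It covers only the known deformation classes, which it treats one by one, and relies on Eichler's criterion and on the SYZ conjecture for these classes.

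The purpose of this note is to prove Theorem \ref{main} from Markman's two results and the basic positivity properties of $q$ alone. What we prove directly is the following dual form of item (2).

\begin{prop}\label{dual}
Let $X$ be a projective IHS manifold with $\rho(X)\geq 3$ and $\Neg(X)\neq\emptyset$. Then the cone
\[
M:=\{x\in\NR \mid q(x,E)\geq 0 \text{ for all } E\in\Neg(X)\}
\]
is contained in $\Posb$.
\end{prop}

The idea is as follows. The cone $M$ contains a class $v\in\Pos$ orthogonal to a prime exceptional divisor $E$. Suppose that it also has an interior point $x$ outside $\Posb$. After a small perturbation, $v$ and $x$ span a rational plane with no rational isotropic line. Pell's equation then gives a monodromy operator $g$ that moves $v$ part of the way towards $x$. So $g(v)$ is interior to both $M$ and $\Pos$, and therefore pairs positively with every non-zero effective divisor. But it is orthogonal to $g(E)$, which is effective up to sign.

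Several ingredients come from earlier work. Solving Pell's equation in a plane of $N^1(X)$ is Kov\'acs' idea (cf.\ \cite[Lemma 3.1]{Kov13}). The use of the monodromy orbit of $E$, and of the projection of a positive class to $E^\perp$, is taken from \cite{Den}. Matsushita \cite{Mat} proved the analog of Proposition \ref{dual} for the nef cone. He too argues by contradiction on the dual side and cuts with a rational plane, but then deforms to Picard number $2$ to find an isotropic class and constructs parabolic automorphisms. Amerik and Verbitsky \cite{AV} obtained monodromy operators of infinite order from anisotropic lattices of rank $2$.

The simplification comes from three choices. We use Pell's equation to produce an isometry rather than a divisor class, so that passing to a power replaces all knowledge of the deformation type. We avoid the planes with a rational isotropic line instead of analyzing them. Finally, we start from a class $v$ on the boundary of $M$, so that one isometry suffices and no limit of orbits has to be taken.

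\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{prelim} fixes the notation and states the results that we quote.
\item Section \ref{proofs} contains two elementary lemmas, the proofs of Proposition \ref{dual} and Theorem \ref{main}, and a consequence for big classes.
\end{enumerate}

\section{Preliminaries}\label{prelim}

From now on $X$ is a projective IHS manifold. We use the same letter for a divisor and for its class in $N^1(X)\cong\mathrm{Pic}(X)$.

\subsection{Generalities on IHS manifolds}
The BBF form restricts to an integral symmetric bilinear form $q(-,-)$ on $N^1(X)$, of signature $(1,\rho(X)-1)$, and we write $q(x)=q(x,x)$. The following facts hold for any form of this signature. The cone $\Pos$ is open and convex. If $v\in\Pos$, then $q$ is negative definite on $v^\perp$, and
\begin{equation}\label{lightcone}
\Posb\setminus\{0\}=\{y\in\NR \mid q(y)\geq 0,\ q(v,y)>0\}.
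\end{equation}

The cone $\EffX$ is the closure of the convex cone spanned by the prime divisors. We need three standard positivity properties.

\begin{prop}\label{positivity}
\leavevmode
\begin{enumerate}
\item If $A$ is an ample divisor and $D$ is a prime divisor, then $q(A,D)>0$.
\item If $D$ and $D'$ are distinct prime divisors, then $q(D,D')\geq 0$.
\item $\Posb\subset\EffX$.
\end{enumerate}
\end{prop}

For (1) see \cite[1.11]{Huy99}, and for (2) see \cite[Proposition 4.2]{Bou}. Item (3) is \cite[Proposition 1]{Huy03} combined with \cite[Proposition 1.4]{BDPP}; we use it only when $\Neg(X)=\emptyset$. By item (1) and (\ref{lightcone}),
\begin{equation}\label{nonexc}
D\in\Posb\setminus\{0\}\quad\text{for every prime divisor } D\notin\Neg(X).
\end{equation}

\subsection{Monodromy operators}
Let $\mathrm{Mon}^2_{\mathrm{Hdg}}(X)$ be the group of Hodge isometries of $H^2(X,\Z)$ that arise by parallel transport along loops in families of IHS manifolds. We write $\Gamma$ for its image in the isometry group $\mathrm{O}(N^1(X))$.

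\begin{thm}[Markman]\label{markman}
\leavevmode
\begin{enumerate}
\item $\Gamma$ has finite index in $\mathrm{O}(N^1(X))$.
\item If $g\in\Gamma$ and $E\in\Neg(X)$, then $g(E)$ or $-g(E)$ is the class of an effective divisor.
\end{enumerate}
\end{thm}

Item (1) is \cite[Lemma 6.23]{Mar}, and rests on the work of Verbitsky \cite{Ver}. For item (2), one of $\pm g(E)$ is the class of a stably prime-exceptional line bundle by \cite[Proposition 6.6]{Mar}, and such a line bundle has a non-zero section by semicontinuity (see also \cite[Proposition 5.3]{LMP}). Both statements hold for every deformation type and every Picard number.

\subsection{Convex cones}
The dual of a convex cone $K\subset\NR$ is
\[
K^*:=\{x\in\NR \mid q(x,y)\geq 0\text{ for all } y\in K\}.
\]
Duality reverses inclusions, $K^{**}=\overline K$, and $\Posb$ is its own dual. We also recall that a closed convex cone with non-empty interior is the closure of its interior.

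\begin{defn}
A closed convex cone with non-empty interior is \emph{locally polyhedral} at a boundary point if it is cut out by finitely many linear inequalities in a neighborhood of that point. It is \emph{circular} if this happens at no boundary point.
\end{defn}

\subsection{Pell's equations}
If a positive integer $\Delta$ is not a square, then $p^2-\Delta t^2=1$ has a solution in positive integers $p,t$ (cf.\ \cite[Proposition 17.5.2]{IR}).

\section{Proof of the main theorem and consequences}\label{proofs}

For the two lemmas below, fix an integral class $v\in\Pos$ and put
\[
\Delta(x):=q(v,x)^2-q(v)q(x).
\]
If $z$ is the orthogonal projection of $x$ to $v^\perp$, then $\Delta(x)=-q(v)q(z)$. Hence $\Delta(x)\geq 0$, with equality only for $x\in\R v$.

\begin{lem}\label{nonsquare}
If $\rho(X)\geq 3$, every non-empty open cone $U\subset\NR$ contains an integral class $x$ such that $\Delta(x)$ is not a square.
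\end{lem}

\begin{proof}
Take an integral class $x_0\in U\setminus\R v$. We may assume that $\Delta(x_0)=m^2$ for a positive integer $m$, since otherwise $x_0$ will do. As $\rho(X)\geq 3$, some integral class $w\neq 0$ is orthogonal to both $v$ and $x_0$. Then $c:=-q(v)q(w)$ is positive, and
\[
\Delta(nx_0+w)=(nm)^2+c.
\]
For every large integer $n$, this number lies strictly between $(nm)^2$ and $(nm+1)^2$, and $nx_0+w=n(x_0+w/n)$ lies in $U$.
\end{proof}

\begin{lem}\label{push}
Let $x\notin\Posb$ be an integral class such that $\Delta(x)$ is not a square. Then there are $g\in\Gamma$ and $a,b>0$ such that
\[
g(v)=av+bx\in\Pos .
\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta(x)$. The Gram determinant of $v,x$ is $-\Delta\neq 0$, so these classes span a plane $P$ with $\NR=P\oplus P^\perp$. The map
\[
T(y):=q(v,y)\,x-q(x,y)\,v
\]
sends $N^1(X)$ into itself, vanishes on $P^\perp$, and satisfies $q(Ty,y')=-q(y,Ty')$. It preserves $P$, where it has trace $0$ and determinant $-\Delta$. Thus $T^2=\Delta\cdot\mathrm{id}$ on $P$.

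Choose positive integers $p,t$ with $p^2-\Delta t^2=1$. For $y\in P$ we have
\[
q(py+tTy)=p^2q(y)-t^2q(y,T^2y)=q(y),
\]
so $p+tT$ is an isometry of $P$. The map
\[
h:=\mathrm{id}+2pt\,T+2t^2\,T^2
\]
is the identity on $P^\perp$ and equals $(p+tT)^2$ on $P$. It is therefore an isometry, of determinant $\pm1$, and it sends $N^1(X)$ into itself. Hence $h\in\mathrm{O}(N^1(X))$. By Theorem \ref{markman}(1), $g:=h^k$ lies in $\Gamma$ for some $k\geq 1$.

On $P$ we have $g=(p+tT)^{2k}=r+sT$ with $r,s>0$. Therefore $g(v)=av+bx$, where $a=r-s\,q(v,x)$ and $b=s\,q(v)>0$. Since $q(g(v))=q(v)>0$ and $q(v,g(v))=r\,q(v)>0$, the class $g(v)$ lies in $\Pos$. If $a\leq 0$, then $bx=g(v)+(-a)v$ would lie in $\Pos$, contrary to the assumption on $x$. So $a>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
The cone $M$ is closed and convex. It contains the ample cone by Proposition \ref{positivity}(1), so its interior is non-empty. We first note that
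\begin{equation}\label{strict}
q(y,D)>0\quad\text{for all } y\in\Int(M)\cap\Pos \text{ and all effective divisors } D\neq 0.
\end{equation}
It is enough to check this for $D$ prime. If $D$ is exceptional, then $q(-,D)$ is a non-zero linear form which is non-negative on $M$, hence positive on $\Int(M)$. Otherwise (\ref{nonexc}) and (\ref{lightcone}) apply.

Fix $E\in\Neg(X)$ and an ample divisor $A$, and consider the integral class
\[
v:=-q(E)\,A+q(A,E)\,E,
\]
whose two coefficients are positive. We have $q(v,E)=0$, and Proposition \ref{positivity} gives $q(v,D)>0$ for every prime divisor $D\neq E$. Thus $v\in M$. Moreover $q(v,A)>0$ and $q(v)=-q(E)\,q(v,A)>0$, so $v\in\Pos$.

Suppose that $M\not\subset\Posb$. Since $M$ is the closure of its interior, the open cone $\Int(M)\setminus\Posb$ is non-empty. By Lemma \ref{nonsquare} it contains an integral class $x$ such that $\Delta(x)$ is not a square. Lemma \ref{push} then gives $g\in\Gamma$ with $g(v)=av+bx\in\Pos$ and $a,b>0$. As $v\in M$ and $x\in\Int(M)$, we get $g(v)\in\Int(M)\cap\Pos$. On the other hand,
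\[
q(g(v),g(E))=q(v,E)=0,
\]
and one of the non-zero classes $\pm g(E)$ is effective by Theorem \ref{markman}(2). This contradicts (\ref{strict}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{The case $\Neg(X)=\emptyset$}. We have $\EffX\subset\Posb$ by (\ref{nonexc}), and the opposite inclusion is Proposition \ref{positivity}(3). If $\Posb$ were locally polyhedral at some boundary point, its boundary would contain a non-empty open subset of a hyperplane, and $q$ would vanish on that hyperplane. This is impossible, because the hyperplane has dimension $\rho(X)-1\geq 2$, while totally isotropic subspaces have dimension at most $1$.

\medskip
\underline{The case $\Neg(X)\neq\emptyset$}. Let $K:=\sum_{E\in\Neg(X)}\R^{\geq 0}[E]$, so that $M=K^*$. Dualizing Proposition \ref{dual} gives
\[
\Posb\subset M^*=\overline K.
\]
By (\ref{nonexc}), $\overline K$ then contains every prime divisor, exceptional or not. Hence $\EffX\subset\overline K$, and the opposite inclusion is clear.
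\end{proof}

As in \cite[Section 3]{Den}, the closure can be dropped for big classes.

\begin{cor}
If $\rho(X)\geq 3$ and $\Neg(X)\neq\emptyset$, then every big class is a finite positive linear combination of prime exceptional divisors. In particular, $X$ has at least $\rho(X)$ prime exceptional divisors.
\end{cor}

\begin{proof}
The big cone is the interior of $\EffX=\overline K$, and a convex set in a finite-dimensional space has the same interior as its closure. So $K$ contains the big cone, and in particular it spans $\NR$.
\end{proof}

\begin{rmk}
In the proof of item (2) of Theorem \ref{main}, the hypothesis $\rho(X)\geq 3$ enters only through Lemma \ref{nonsquare}. If $\rho(X)=2$ and $N^1(X)$ has no non-zero isotropic class, then $\Delta(x)$ is a non-square for every integral $x\notin\R v$, so item (2) still holds. The hypothesis cannot simply be removed: an elliptic K3 surface with a section and Picard number $2$ has exactly one $(-2)$-curve.
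\end{rmk}

\end{document}
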